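\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\calclayout

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Sg}{\varSigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
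\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Small $K$-types without classification]
{Spherical functions for small $K$-types without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{small $K$-types, spherical functions, hypergeometric functions}
\subjclass{22E45, 33C67, 43A90}

\begin{document}

\begin{abstract}
By a theorem of Oda and Shimeno, the elementary spherical functions for a
small $K$-type of a real simple Lie group are Heckman--Opdam hypergeometric
functions multiplied by powers of hyperbolic cosines, with one exception in
type $G_2$. Their proof classifies the small $K$-types of all simple groups.
We give a short uniform proof. The root system and the multiplicities are
defined by a single formula, and the integrality axiom for this root system
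is deduced from Schur's lemma. The exception comes from the Cartan
integer $3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=KAN$ be a connected non-compact real simple Lie group with finite
center, written in its Iwasawa decomposition. Let $\theta$ be the Cartan
involution, $\fg=\fk+\fs$ the Cartan decomposition and $M$ the centralizer
of $A$ in $K$. We write $\Sg$ for the restricted root system, $W$ for its
Weyl group and $\Sg^+$ for the set of roots in $\fn$. Put
$m_\alpha=\dim\fg_\alpha$ and
$\rho=\frac12\sum_{\alpha\in\Sg^+}m_\alpha\alpha$. The Killing form $B$ gives
inner products on $\fa$ and $\fa^*$, which we extend bilinearly.

The elementary spherical functions on $G/K$, restricted to $A$, are special
cases of the hypergeometric functions of Heckman and Opdam \cite{HO}. This
paper concerns the analogous statement for the vector bundles attached to the
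following representations of $K$.

\begin{defn}[{\cite[\S11.3]{Wal}}]
A \emph{small $K$-type} is an irreducible unitary representation $(\tau,V)$
of $K$ which remains irreducible on $M$.
\end{defn}

Fix such a $(\tau,V)$. Let $C^\infty(G,\tau,\tau)$ be the space of
\emph{$\tau$-spherical functions}, that is, of smooth maps
$\phi:G\to\End V$ with
\[
\phi(k_1gk_2)=\tau(k_2)^{-1}\phi(g)\tau(k_1)^{-1}\qquad(g\in G,\ k_1,k_2\in K).
\]
For $H\in\fa$ the operator $\phi(e^H)$ commutes with $\tau(M)$, so it is a
scalar. We denote this scalar by $\varUpsilon(\phi)(H)$.

The enveloping algebra $U(\fg_\bbC)$ acts on functions on $G$ by
left-invariant differential operators. Its subalgebra $U(\fg_\bbC)^K$
preserves $C^\infty(G,\tau,\tau)$ and induces all the invariant differential
operators on $G\times_KV$. Given $D\in U(\fg_\bbC)$, write
$D\equiv\sum_jp_jU_j$ modulo $\fn U(\fg_\bbC)$ with $p_j\in S(\fa_\bbC)$ and
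$U_j\in U(\fk_\bbC)$, and put
\[
\gamma^\tau(D)(\lambda)=\sum_jp_j(\lambda+\rho)\,\tau(U_j^\top)
\qquad(\lambda\in\fa_\bbC^*).
\]
Here $\top$ is the anti-automorphism of $U(\fk_\bbC)$ which is $-1$ on $\fk$.
For $D\in U(\fg_\bbC)^K$ this operator is a scalar, and by
\cite[\S\S11.3.2--11.3.3]{Wal}
\begin{equation}\label{eq:Winv}
\gamma^\tau(D)(w\lambda)=\gamma^\tau(D)(\lambda)\qquad(w\in W).
\end{equation}

\begin{defn}
The \emph{elementary $\tau$-spherical function} $\phi^\tau_\lambda$ with
parameter $\lambda\in\fa_\bbC^*$ is the unique
$\phi\in C^\infty(G,\tau,\tau)$ satisfying $\phi(1_G)=\id_V$ and
\begin{equation}\label{eq:eigen}
D\phi=\gamma^\tau(D)(\lambda)\,\phi\qquad(D\in U(\fg_\bbC)^K).
\end{equation}
\end{defn}

Existence and uniqueness are known \cite[Theorem 1.4]{OS}, but our proof will
not presuppose them. In what follows root systems span $\fa^*$, are
crystallographic and need not be reduced. For a root system $\Sg'$ and a
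\emph{multiplicity function} (a Weyl group invariant function) $k$ on it, let
$F(\Sg',k,\lambda)$ be the hypergeometric function, whose definition is
recalled in \S\ref{sec:HO}. Put
\[
\tilde\delta(\Sg',k)=\prod_{\alpha\in\Sg'^+}
\biggl|\frac{\sinh(\alpha/2)}{\|\alpha/2\|}\biggr|^{2k_\alpha},
\qquad
\tilde\delta_{G/K}=\prod_{\alpha\in\Sg^+}
\biggl|\frac{\sinh\alpha}{\|\alpha\|}\biggr|^{m_\alpha}.
\]

One pair $(G,\tau)$ has to be set aside. Let $\tilde G_2$ be the simply
connected split group of type $G_2$. Its maximal compact subgroup is
$K_1\times K_2$ with $K_i\simeq\SU(2)$, and its center is generated by
$(-1,-1)$. Relative to a compact Cartan subalgebra, the roots $\pm\alpha_1$
of $K_1$ are short roots of $\fg_\bbC$ and the roots $\pm\alpha_2$ of $K_2$
are long (cf.\ \cite[\S3.1]{OS2}). Let $\tau_2$ be the two-dimensional
irreducible representation of $K_2$, with $K_1$ acting trivially. This is the
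$K$-type called $\pi_2$ in \cite{OS}. Our aim is a new proof of the following
result.

\begin{thm}[{Oda--Shimeno \cite[Theorem 1.6]{OS}}]\label{thm:main}
Let $\tau$ be a small $K$-type of $G$ with $(G,\tau)\ne(\tilde G_2,\tau_2)$.
For a suitable root system $\Sg^\tau$ in $\fa^*$ and a suitable multiplicity
function $k^\tau$ on it, one has
\begin{equation}\label{eq:main}
\varUpsilon(\phi^\tau_\lambda)
=\tilde\delta_{G/K}^{-\frac12}\,\tilde\delta(\Sg^\tau,k^\tau)^{\frac12}\,
F(\Sg^\tau,k^\tau,\lambda)\qquad(\lambda\in\fa_\bbC^*).
\end{equation}
\end{thm}

In \S\ref{sec:explicit} we write down $\Sg^\tau$ and $k^\tau$ and state a
parity condition \eqref{eq:P}. The proof then has two steps. The first
(\S\S\ref{sec:spherical}--\ref{sec:matching}) derives \eqref{eq:main} from
\eqref{eq:P}. The second (\S\ref{sec:parity}) verifies \eqref{eq:P}. It is the
main new point and can be read directly after \S\ref{sec:explicit}.

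The proof in \cite{OS} is the only earlier one that we know; the later papers
\cite{OS2,NP} quote the result from there. That proof finds $\Sg^\tau$ and
$k^\tau$ by classifying the small $K$-types and computing with each family.
It relies on Lee's classification for split groups \cite{Lee}, on a reduction
to a split subgroup, on branching laws and on embeddings of exceptional Lie
algebras. Proposition \ref{prop:parity} and Lemma \ref{lem:G2} replace all of
this.

The analytic step is also shorter. In \cite{OS} the algebra of radial parts
is identified with the algebra of hypergeometric operators, and Dunkl
operators, Cherednik operators and the graded Hecke algebra are used to show
that $F$ is defined at $k^\tau$, which may take negative values. We work in
the opposite direction and extend the unnormalized hypergeometric function to
$G$. Uniqueness on $G$ then shows that it can be normalized. Apart from basic
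Lie theory and elliptic regularity, we quote only \eqref{eq:Winv}, the smooth
Chevalley theorem, and the facts about $F$ listed in \S\ref{sec:HO}. All of
these are also used in \cite{OS}.

Several ingredients are not new. The comparison of the two second order
operators in Schr\"odinger form is taken from \cite{OS}. It goes back to
Heckman \cite[Chapter 5]{He} and Shimeno \cite{Sh}, who proved
\eqref{eq:main} for one-dimensional $K$-types; for groups of rank one see
\cite{FJ,vDP,CP}. The material of \S\ref{sec:spherical} follows
Harish-Chandra's method (\cite{HC}, \cite[\S9.1]{War}, \cite[\S3]{OS}), and we
include the proofs. The elements $\exp(\pi Z)$ of $M$ used in
\S\ref{sec:parity} are classical \cite[Chapter VII, \S5]{Kn}. For split groups
the eigenvalues $\pm\frac12$ and $\pm\frac32$ which occur there were found by
Lee \cite[Lemmas 4.2, 4.3]{Lee} for the $K$-types in his classification.

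\section{Explicit form of the main result}\label{sec:explicit}

For $\alpha\in\fa^*\setminus\{0\}$ define $H_\alpha\in\fa$ by
$\alpha=B(H_\alpha,\cdot)$ and put $\alpha^\vee=2H_\alpha/\|\alpha\|^2$. For
$\alpha\in\Sg$ put
\[
\fk_\alpha=\{X+\theta X\mid X\in\fg_\alpha\},\qquad
S_\alpha=\{X+\theta X\mid X\in\fg_\alpha,\ [X,\theta X]=-\alpha^\vee\}.
\]
Since $[X,\theta X]=B(X,\theta X)H_\alpha$, the set $S_\alpha$ is a sphere in
the $m_\alpha$-dimensional Euclidean space $(\fk_\alpha,-B)$. It is stable
under $\Ad(M)$. Take mutually orthogonal $Z_1,\dots,Z_{m_\alpha}\in S_\alpha$.
The element $\sum_iZ_i^2$ of $U(\fk_\bbC)$ is independent of this choice, and
hence $M$-invariant. By Schur's lemma
\begin{equation}\label{eq:omega}
\sum_i\tau(Z_i)^2=-\omega_\alpha\id_V
\end{equation}
for a number $\omega_\alpha$ (which is $-m_\alpha\kappa_\alpha$ in the
notation of \cite{OS}). The $\tau(Z_i)$ are skew-Hermitian, so
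$\omega_\alpha\ge0$, with equality exactly when $\tau(\fk_\alpha)=0$.
Conjugation by the normalizer of $A$ in $K$ shows that $\omega$ is
$W$-invariant.

Every function on a root system is extended by zero to $\fa^*$. Consider a
$W$-invariant function $s:\Sg\to\bbR$ such that
\begin{equation}\label{eq:s}
s_\alpha(s_\alpha+m_\alpha+m_{2\alpha}-1)=\omega_\alpha\qquad(\alpha\in\Sg),
\end{equation}
and put
\begin{equation}\label{eq:data}
\begin{aligned}
\Sg^\tau&=\{\alpha\in\Sg\mid s_\alpha\ne0\}
\cup\{2\alpha\mid\alpha\in\Sg,\ m_\alpha+2s_\alpha\ne0\},\\
k^\tau_\beta&=\tfrac12m_{\beta/2}+s_{\beta/2}-s_\beta .
\end{aligned}
\end{equation}
The last expression vanishes for $\beta\notin\Sg^\tau$. The \emph{parity
condition} on $s$ is
\begin{equation}\label{eq:P}
s_\beta\,(m_\alpha+2s_\alpha)=0\quad
\text{for all $\alpha,\beta\in\Sg$ such that $\beta(\alpha^\vee)$ is odd.}
\tag{P}
\end{equation}

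Theorem \ref{thm:main} follows from the next two theorems.

\begin{thm}\label{thm:A}
Suppose $s$ satisfies \eqref{eq:s} and \eqref{eq:P}. Then $\Sg^\tau$ is a root
system with Weyl group $W$, the function $F(\Sg^\tau,k^\tau,\lambda)$ is
defined, and \eqref{eq:main} holds. Moreover
\begin{equation}\label{eq:u}
u:=\tilde\delta_{G/K}^{-\frac12}\,\tilde\delta(\Sg^\tau,k^\tau)^{\frac12}
=\prod_{\alpha\in\Sg^+}\Bigl(\cosh\frac\alpha2\Bigr)^{s_\alpha}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:B}
Put $s_\alpha=0$ if $\omega_\alpha=0$, and let $s_\alpha$ be the negative
solution of \eqref{eq:s} if $\omega_\alpha>0$. If
$(G,\tau)\ne(\tilde G_2,\tau_2)$, then $s$ satisfies \eqref{eq:P}.
\end{thm}

\begin{rem}
We neither use nor reprove the list of small $K$-types in \cite[\S2]{OS}.
Often \eqref{eq:P} already determines the parameters. For example, let $\Sg$ be
simply laced of rank at least two and let $\omega\ne0$. Then
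$s_\alpha=-m_\alpha/2$ by \eqref{eq:P}, so that
$\omega_\alpha=m_\alpha(2-m_\alpha)/4$. As this is positive, $m_\alpha=1$.
Thus $\Sg^\tau=\Sg$ and $k^\tau=\frac12$, in agreement with
\cite[\S2.8]{OS}.
\end{rem}

\section{Spherical functions and radial parts}\label{sec:spherical}

\subsection{Extension and uniqueness}

\begin{lem}\label{lem:ext}
Every $f\in C^\infty(\fa)^W$ equals $\varUpsilon(\phi)$ for some
$\phi\in C^\infty(G,\tau,\tau)$.
\end{lem}

\begin{proof}
The smooth Chevalley theorem \cite{Da} says that $f$ is the restriction of
some $\tilde f\in C^\infty(\fs)^K$. Put $\phi(ke^Y)=\tilde f(Y)\tau(k)^{-1}$
for $k\in K$ and $Y\in\fs$.
\end{proof}

\begin{lem}\label{lem:unique}
If $\phi\in C^\infty(G,\tau,\tau)$ satisfies \eqref{eq:eigen} and
$\phi(1_G)=0$, then $\phi=0$.
\end{lem}

\begin{proof}
The function $\chi=\Tr\phi$ also satisfies \eqref{eq:eigen}. It is real
analytic, because $U(\fg_\bbC)^K$ contains the elliptic operator $\sum Y_i^2$,
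where $\{Y_i\}$ is an orthonormal basis of $\fg$ for $-B(\cdot,\theta\cdot)$.
As $\chi$ is invariant under conjugation by $K$, for any $D\in U(\fg_\bbC)$ we
have $(D\chi)(1_G)=(D^\natural\chi)(1_G)=0$, where
$D^\natural=\int_K\Ad(k)D\,dk$. Hence $\chi=0$. So $\phi$, being scalar on $A$,
vanishes on $A$ and therefore on $G=KAK$.
\end{proof}

\subsection{Radial parts}

Let $\fa_-$ be the open chamber on which the roots in $\Sg^+$ are negative.
Let $\mathscr R$ be the algebra of series $\sum_{\mu\in\bbN\Sg^+}a_\mu e^\mu$
converging absolutely on $\fa_-$, where $\bbN=\{0,1,\dots\}$. These are the
power series in the exponentials of the simple roots which converge on the
unit polydisc, so they may be differentiated termwise. Let $\mathscr M$ be the
ideal of those with $a_0=0$.

Let $X\in\fg_\alpha$ with $\alpha\in\Sg^+$, and let $H\in\fa_-$. Writing
$\alpha$ for $\alpha(H)$, put
\[
Z=X+\theta X,\qquad Z^H=\Ad(e^{-H})Z=e^{-\alpha}X+e^{\alpha}\theta X .
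\]
For $\phi\in C^\infty(G,\tau,\tau)$ and $D\in U(\fg_\bbC)$ the two
equivariance properties of $\phi$ give
\begin{equation}\label{eq:ZZ}
(Z^HD\phi)(e^H)=-(D\phi)(e^H)\,\tau(Z),\qquad
ZD\phi=[Z,D]\phi-\tau(Z)\,D\phi .
\end{equation}

\begin{prop}\label{prop:rad}
There is an algebra homomorphism $\varDelta$ from $U(\fg_\bbC)^K$ to the
differential operators on $\fa_-$ with coefficients in $\mathscr R$ such that
\begin{align}
(D\phi)(e^H)&=\bigl(\varDelta(D)\varUpsilon(\phi)\bigr)(H)
&&(\phi\in C^\infty(G,\tau,\tau),\ H\in\fa_-),\label{eq:rad1}\\
e^{-\lambda-\rho}\varDelta(D)e^{\lambda+\rho}
&\equiv\gamma^\tau(D)(\lambda)\pmod{\mathscr M}
&&(\lambda\in\fa_\bbC^*).\label{eq:rad2}
\end{align}
\end{prop}

\begin{proof}
Allowing coefficients in $\mathscr R\otimes\End V$, we construct
$\varDelta(D)$ with \eqref{eq:rad1} and \eqref{eq:rad2} for every
$D\in U(\fg_\bbC)$, by induction on the degree. The Poincar\'e--Birkhoff--Witt
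theorem leaves two cases. If $D=pU$ with $p\in S(\fa_\bbC)$ and
$U\in U(\fk_\bbC)$, take $\varDelta(D)=\tau(U^\top)\,p$. If $D=XD'$ with $X$ as
above and $\deg D'<\deg D$, substitute
\[
X=\frac{e^\alpha}{1-e^{2\alpha}}\,(Z^H-e^\alpha Z).
\]
By \eqref{eq:ZZ} and the induction hypothesis for $D'$ and $[Z,D']$, we get an
operator satisfying \eqref{eq:rad1} with coefficients in
$\mathscr M\otimes\End V$. Since $\gamma^\tau(D)=0$, it satisfies
\eqref{eq:rad2}.

By Lemma \ref{lem:ext}, every function in $C^\infty_c(\fa_-)$ is of the form
$\varUpsilon(\phi)|_{\fa_-}$, so \eqref{eq:rad1} determines $\varDelta(D)$. For
$D\in U(\fg_\bbC)^K$ the function $D\phi$ is again $\tau$-spherical. Hence on
$U(\fg_\bbC)^K$ the coefficients are scalar and $\varDelta$ is multiplicative.
\end{proof}

\subsection{The Casimir operator}

Let $\varOmega_\fg$, $\varOmega_\fm$, $\varOmega_\fa$ be the Casimir elements
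of $\fg$, $\fm$, $\fa$ defined by $B$.

\begin{prop}\label{prop:Casimir}
Up to an additive constant, $\varDelta(\varOmega_\fg)$ equals
\[
L^\tau:=\varOmega_\fa+\|\rho\|^2+\sum_{\alpha\in\Sg^+}
\biggl(m_\alpha\coth\alpha\;H_\alpha
+\frac{\omega_\alpha\|\alpha\|^2}{4\cosh^2(\alpha/2)}\biggr).
\]
\end{prop}

\begin{proof}
For each $\alpha\in\Sg^+$ write the elements in \eqref{eq:omega} as
$Z_i=X_i+\theta X_i$ with $X_i\in\fg_\alpha$. Then
\[
\varOmega_\fg=\varOmega_\fa+\varOmega_\fm
-\sum_{\alpha\in\Sg^+}\frac{\|\alpha\|^2}2
\sum_i\bigl(X_i\,\theta X_i+\theta X_i\,X_i\bigr),
\]
and $\varOmega_\fm$ acts on $C^\infty(G,\tau,\tau)$ by a scalar. Expanding the
products and using $[X_i,\theta X_i]=-\alpha^\vee$, we find
\[
-\bigl(X_i\,\theta X_i+\theta X_i\,X_i\bigr)=\coth\alpha\;\alpha^\vee
+\frac{Z_i^2+(Z_i^H)^2-2\cosh\alpha\;Z_i^HZ_i}{2\sinh^2\alpha}.
\]
As $\phi(e^H)$ is a scalar, each of $Z_i^2\phi$, $(Z_i^H)^2\phi$ and
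$Z_i^HZ_i\phi$ takes the value $\tau(Z_i)^2\phi(e^H)$ at $e^H$. Now use
\eqref{eq:omega} and
$2(\cosh\alpha-1)/\sinh^2\alpha=1/\cosh^2(\alpha/2)$.
\end{proof}

We say that a statement holds for \emph{generic} $\lambda$ if it holds outside
a countable union of affine hyperplanes of $\fa_\bbC^*$.

\begin{cor}\label{cor:series}
For generic $\lambda$, any $\varPsi\in e^{\lambda+\rho}\mathscr R$ with
$L^\tau\varPsi=(\lambda,\lambda)\varPsi$ satisfies
$\varDelta(D)\varPsi=\gamma^\tau(D)(\lambda)\varPsi$ for all
$D\in U(\fg_\bbC)^K$.
\end{cor}

\begin{proof}
Write
$\varPsi'=\varDelta(D)\varPsi-\gamma^\tau(D)(\lambda)\varPsi
=\sum_\mu b_\mu e^{\lambda+\rho+\mu}$. Then $b_0=0$ by \eqref{eq:rad2}, and
$L^\tau\varPsi'=(\lambda,\lambda)\varPsi'$ because $\varOmega_\fg$ is central.
Since $\coth\alpha\in-1+\mathscr M$ and $\cosh^{-2}(\alpha/2)\in\mathscr M$, we
have $L^\tau e^{\nu+\rho}\in e^{\nu+\rho}((\nu,\nu)+\mathscr M)$ for all $\nu$.
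If $\varPsi'\ne0$, a $\mu$ of least height with $b_\mu\ne0$ therefore satisfies
$(\lambda+\mu,\lambda+\mu)=(\lambda,\lambda)$. For generic $\lambda$ no
$\mu\in\bbN\Sg^+\setminus\{0\}$ does so.
\end{proof}

\section{Hypergeometric functions}\label{sec:HO}

We recall the definition of $F$, with the same conventions as in
\cite[\S4.2]{OS}. Let $\Sg'$ be a root system in $\fa^*$ with positive system
$\Sg'^+$, negative chamber $\fa'_-$ and Weyl group $W'$. Let $k$ be any complex
multiplicity function on $\Sg'$. Put
$\rho(k)=\frac12\sum_{\alpha\in\Sg'^+}k_\alpha\alpha$ and
\[
L(k)=\varOmega_\fa+(\rho(k),\rho(k))
+\sum_{\alpha\in\Sg'^+}k_\alpha\coth\frac\alpha2\;H_\alpha,
\qquad q_\alpha(k)=k_\alpha(1-k_\alpha-2k_{2\alpha}).
\]
By \cite[Proposition 2.2]{HO} or \cite[Theorem 2.1.1]{He},
\begin{equation}\label{eq:Schr}
\tilde\delta(\Sg',k)^{\frac12}\circ L(k)\circ\tilde\delta(\Sg',k)^{-\frac12}
=\varOmega_\fa+\sum_{\alpha\in\Sg'^+}q_\alpha(k)\,v_\alpha,
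\qquad v_\alpha:=\frac{\|\alpha\|^2}{4\sinh^2(\alpha/2)} .
\end{equation}
For generic $\lambda$ the equation $L(k)\varPhi=(\lambda,\lambda)\varPhi$ has a
unique formal solution
\[
\varPhi_\lambda=e^{\lambda+\rho(k)}\sum_{\mu\in\bbN\Sg'^+}a_\mu e^\mu,
\qquad a_0=1,
\]
and this converges absolutely on $\fa'_-$ \cite[Chapter 4]{He}. Put
\begin{equation}\label{eq:Ftilde}
\tilde c(k,\lambda)=\prod_{\alpha\in\Sg'^+}
\frac{\varGamma(\lambda(\alpha^\vee)+\frac12k_{\alpha/2})}
{\varGamma(\lambda(\alpha^\vee)+\frac12k_{\alpha/2}+k_\alpha)},
\qquad
\tilde F_\lambda=\sum_{w\in W'}\tilde c(k,-w\lambda)\,\varPhi_{w\lambda}.
\end{equation}

\begin{thm}[{\cite[Theorem 2.8]{Op1}, \cite[Theorem 6.1]{Op2},
\cite[Chapter 4]{He}}]\label{thm:HO}
For every $k$, the function $(\lambda,H)\mapsto\tilde F_\lambda(H)$ extends to
a real analytic function on $\fa_\bbC^*\times\fa$ which is $W'$-invariant in
$H$. The value $\tilde F_\lambda(0)$ does not depend on $\lambda$. It equals
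$\tilde c(k,\rho(k))$, understood as an entire function of $k$.
\end{thm}

One calls $k$ \emph{regular} when this value is not zero, and in that case one
defines $F(\Sg',k,\lambda)=\tilde F_\lambda/\tilde F_\lambda(0)$.

For every $k$, regular or not,
\begin{equation}\label{eq:nonzero}
\tilde F_\lambda\not\equiv0\quad\text{for some }\lambda .
\end{equation}
Indeed, take a generic $\lambda\in\fa^*$ with $(\lambda,\alpha)<0$ for all
$\alpha\in\Sg'^+$, and $H\in\fa'_-$. Then $w\lambda(H)<\lambda(H)$ for $w\ne1$,
so $e^{-t(\lambda+\rho(k))(H)}\tilde F_\lambda(tH)$ tends to
$\tilde c(k,-\lambda)\ne0$ as $t\to\infty$.

\section{Consequences of the parity condition}\label{sec:matching}

In this section we prove Theorem \ref{thm:A}. Thus $s$ satisfies \eqref{eq:s}
and \eqref{eq:P}.

\subsection{The root system}

The set $\Sg^\tau\subset\Sg\cup2\Sg$ is $W$-stable. It contains $\alpha$ or
$2\alpha$ for each $\alpha\in\Sg$, since $m_\alpha\ne0$. Hence it spans $\fa^*$
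and its reflections generate $W$. It remains to check integrality. For
$\alpha,\beta\in\Sg$ the numbers $\beta(\alpha^\vee)$, $2\beta(\alpha^\vee)$ and
$2\beta((2\alpha)^\vee)$ are integers. The only other Cartan numbers of
$\Sg^\tau$ are
\[
\beta((2\alpha)^\vee)=\tfrac12\beta(\alpha^\vee)
\qquad\text{with }s_\beta\ne0\text{ and }m_\alpha+2s_\alpha\ne0,
\]
and \eqref{eq:P} says exactly that these are integers. So $\Sg^\tau$ is a root
system. We give it the positive system $\Sg^\tau\cap(\Sg^+\cup2\Sg^+)$, whose
negative chamber is $\fa_-$.

By \eqref{eq:data}, each $\alpha\in\Sg^+$ contributes $-s_\alpha$ to
$k^\tau_\alpha$ and $\frac12m_\alpha+s_\alpha$ to $k^\tau_{2\alpha}$. With
$\sinh\alpha=2\sinh\frac\alpha2\cosh\frac\alpha2$ this gives \eqref{eq:u}. It
also gives $\rho(k^\tau)=\rho+\frac12\sum_{\alpha\in\Sg^+}s_\alpha\alpha$,
whence
\begin{equation}\label{eq:useries}
u=e^{\rho-\rho(k^\tau)}\prod_{\alpha\in\Sg^+}
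\Bigl(\frac{1+e^\alpha}2\Bigr)^{s_\alpha}\in e^{\rho-\rho(k^\tau)}\mathscr R .
\end{equation}

\subsection{The second order operators}

\begin{prop}\label{prop:gauge}
On $\fa_-$ one has $L^\tau\circ u=u\circ L(k^\tau)$.
\end{prop}

\begin{proof}
Define $k^0$ on the root system $2\Sg$ by $k^0_{2\alpha}=m_\alpha/2$. Then
$\tilde\delta(2\Sg,k^0)=\tilde\delta_{G/K}$ and $\rho(k^0)=\rho$. Since
$\|\alpha\|^2/(4\cosh^2(\alpha/2))=v_\alpha-v_{2\alpha}$, we have
\begin{equation}\label{eq:Ltau}
L^\tau=L(k^0)+\sum_{\alpha\in\Sg^+}\omega_\alpha(v_\alpha-v_{2\alpha}).
\end{equation}
Applying \eqref{eq:Schr} to $k^0$ and to $k^\tau$, we are reduced to
\begin{equation}\label{eq:q}
q_\beta(k^\tau)-q_\beta(k^0)=\omega_\beta-\omega_{\beta/2}
\qquad(\beta\in\Sg\cup2\Sg).
\end{equation}
Fix $\alpha\in\Sg\setminus2\Sg$ and put $m=m_\alpha$, $m'=m_{2\alpha}$,
$a=s_\alpha$, $b=s_{2\alpha}$. Then $\omega_\alpha=a(a+m+m'-1)$,
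$\omega_{2\alpha}=b(b+m'-1)$ and
\[
(k^\tau_\alpha,k^\tau_{2\alpha},k^\tau_{4\alpha})
=\bigl(-a,\ \tfrac m2+a-b,\ \tfrac{m'}2+b\bigr).
\]
For $\beta=\alpha,2\alpha,4\alpha$ the left-hand side of \eqref{eq:q} is,
respectively,
\begin{align*}
a(a+m-1-2b)&=\omega_\alpha-a(m'+2b),\\
\bigl(\tfrac m2+a-b\bigr)\bigl(1-\tfrac m2-m'-a-b\bigr)
-\tfrac m2\bigl(1-\tfrac m2-m'\bigr)&=\omega_{2\alpha}-\omega_\alpha,\\
\bigl(\tfrac{m'}2+b\bigr)\bigl(1-\tfrac{m'}2-b\bigr)
-\tfrac{m'}2\bigl(1-\tfrac{m'}2\bigr)&=-\omega_{2\alpha}.
\end{align*}
So we only need $a(m'+2b)=0$. If $2\alpha\notin\Sg$, then $m'=b=0$. If
$2\alpha\in\Sg$, this is a case of \eqref{eq:P}, because
$\alpha((2\alpha)^\vee)=1$.
\end{proof}

\subsection{Identification of the spherical function}

Use the notation of \S\ref{sec:HO} for $(\Sg^\tau,k^\tau)$, and let
$D\in U(\fg_\bbC)^K$. For generic $\lambda$ and $w\in W$, the function
$u\varPhi_{w\lambda}$ lies in $e^{w\lambda+\rho}\mathscr R$ by
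\eqref{eq:useries}. It is an eigenfunction of $L^\tau$ with eigenvalue
$(w\lambda,w\lambda)$ by Proposition \ref{prop:gauge}. Corollary
\ref{cor:series}, \eqref{eq:Winv} and \eqref{eq:Ftilde} now give
\[
\varDelta(D)(u\tilde F_\lambda)=\gamma^\tau(D)(\lambda)\,u\tilde F_\lambda
\qquad\text{on }\fa_- .
\]
By Theorem \ref{thm:HO} and continuity this holds for all $\lambda$.

The function $u\tilde F_\lambda$ is smooth and $W$-invariant on $\fa$. By Lemma
\ref{lem:ext} it equals $\varUpsilon(\psi_\lambda)$ for some
$\psi_\lambda\in C^\infty(G,\tau,\tau)$. This $\psi_\lambda$ satisfies
\eqref{eq:eigen} on the dense set $K\exp(\fa_-)K$, and so on $G$. Also
$\psi_\lambda(1_G)=C\id_V$, where $C=\tilde F_\lambda(0)$ is independent of
$\lambda$. If $C=0$, every $\psi_\lambda$ vanishes by Lemma \ref{lem:unique},
contrary to \eqref{eq:nonzero}. Hence $k^\tau$ is regular, and
$C^{-1}\psi_\lambda$ is a solution of \eqref{eq:eigen} with value $\id_V$ at
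$1_G$. By Lemma \ref{lem:unique} it is the only one. Therefore
$\varUpsilon(\phi^\tau_\lambda)=u\,F(\Sg^\tau,k^\tau,\lambda)$, and Theorem
\ref{thm:A} is proved.\qed

\section{Verification of the parity condition}\label{sec:parity}

\subsection{Odd Cartan integers}

We begin with three standard facts about $\mathfrak{sl}_2$.

\begin{lem}\label{lem:sl2}
Let $\alpha,\beta\in\Sg$, and let $Z=X+\theta X\in S_\alpha$ with
$X\in\fg_\alpha$.
\begin{enumerate}
\item $Z$ is conjugate to $\sqrt{-1}\,\alpha^\vee$ under $\Int\fg_\bbC$.
\item $\Ad(\exp\pi Z)=\exp(\pi\sqrt{-1}\ad\alpha^\vee)$. In particular,
$\exp\pi Z$ lies in $M$ and acts on $\fk_\beta$ by
$(-1)^{\beta(\alpha^\vee)}$.
\item If $\beta(\alpha^\vee)\ge0$, then $\fg_{\beta+\alpha}=[X,\fg_\beta]$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\mathfrak{sl}_2$-triple $(\alpha^\vee,X,-\theta X)$ defines a homomorphism
$\SL(2,\bbC)\to\Int\fg_\bbC$. The elements $Z$ and $\sqrt{-1}\,\alpha^\vee$
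correspond to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$\diag(\sqrt{-1},-\sqrt{-1})$. These matrices are conjugate, and $\pi$ times
either of them has exponential $-1$. This proves (1) and (2). Part (3) is the
surjectivity of the raising operator on a non-negative weight space of the
$\mathfrak{sl}_2$-module $\bigoplus_{j\in\bbZ}\fg_{\beta+j\alpha}$.
\end{proof}

\begin{prop}\label{prop:parity}
Let $\alpha,\beta\in\Sg$. Suppose $\omega_\beta\ne0$ and $\beta(\alpha^\vee)$ is
odd. Then
\[
m_\alpha=1,\qquad m_{2\alpha}=0,\qquad\omega_\alpha=\frac{n^2}4,
\]
where $n$ is an odd integer of the form $\beta'(\alpha^\vee)$ with
$\beta'\in\Sg$. In particular $|n|$ is $1$ or $3$.
\end{prop}

\begin{proof}
Take $Z=X+\theta X\in S_\alpha$ with $X\in\fg_\alpha$, and put
$x=\exp\pi Z\in M$. By Lemma \ref{lem:sl2}\,(2), $\tau(x)$ anticommutes with
$\tau(\fk_\beta)\ne0$, so it is not a scalar. As $\tau|_M$ is irreducible, $x$
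is not central in $M$.

By the same lemma $\Ad(\exp\pi Z')$ is independent of $Z'\in S_\alpha$. Thus
the continuous map $S_\alpha\ni Z'\mapsto\exp\pi Z'$ takes its values in one
coset of the finite center of $G$. If $S_\alpha$ were connected, this map would
be constant, and we would have $yxy^{-1}=\exp(\pi\Ad(y)Z)=x$ for all $y\in M$.
So the sphere $S_\alpha$ is disconnected, that is, $m_\alpha=1$. Then
$\fg_{2\alpha}=[X,\fg_\alpha]=0$ by Lemma \ref{lem:sl2}\,(3).

Now \eqref{eq:omega} reads $\tau(Z)^2=-\omega_\alpha\id_V$. Put
$h=-\sqrt{-1}\,Z$. The operator $\tau(h)$ is Hermitian, with eigenvalues in
$\{\pm\sqrt{\omega_\alpha}\}$. The $(-1)$-eigenspace of $\Ad(x)$ in $\fk_\bbC$ is
spanned by the eigenvectors of $\ad h$ with odd eigenvalues. It contains
$\fk_\beta$, so $\tau$ does not vanish on it. Hence there are $Y\in\fk_\bbC$ and
an odd integer $n$ with
\[
[h,Y]=nY,\qquad\tau(Y)\ne0 .
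\]
It follows that two eigenvalues of $\tau(h)$ differ by $n\ne0$, and so
$|n|=2\sqrt{\omega_\alpha}$. Finally $n$ is an eigenvalue of $\ad\alpha^\vee$ by
Lemma \ref{lem:sl2}\,(1), which means that $n=\beta'(\alpha^\vee)$ for some
$\beta'\in\Sg$.
\end{proof}

\subsection{The Cartan integer $3$}

\begin{lem}\label{lem:G2}
If $|n|=3$ in Proposition \ref{prop:parity}, then
$(G,\tau)=(\tilde G_2,\tau_2)$.
\end{lem}

\begin{proof}
We keep the notation of the last proof and may assume
$\beta'(\alpha^\vee)=3$. The irreducible root system $\Sg$ is then of type
$G_2$, with $\alpha$ and $\beta'-\alpha$ short and $\beta'$ long. Since
$m_\alpha=1$ and $\fg_{\beta'}=[X,\fg_{\beta'-\alpha}]$, all root spaces are
lines. The algebra $\fm$ acts on them skew-symmetrically, hence trivially. So
$\fm$ is an ideal of $\fg$ and must be zero. Thus $\fg$ is split of type $G_2$.

Let $\ft$ be a Cartan subalgebra of $\fk$ containing $Z$. It is also a Cartan
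subalgebra of $\fg$. Conjugate elements of $\ft_\bbC$ are conjugate under the
Weyl group, so by Lemma \ref{lem:sl2}\,(1) the element $h$ is the coroot of a
short root of $(\fg_\bbC,\ft_\bbC)$. In type $G_2$ such a coroot has absolute
values $2,1,1$ on the three pairs of short roots, and $0,3,3$ on the three
pairs of long roots. Applied to $\alpha^\vee$, this shows that the fixed space
of $\Ad(x)$ in $\fk=\bigoplus_{\beta\in\Sg^+}\fk_\beta$ has dimension two. That
space is therefore $\ft$, so $\alpha_1(h)$ and $\alpha_2(h)$ are odd. Applied to
$h$, the same list now gives
\begin{equation}\label{eq:G2}
|\alpha_1(h)|=1,\qquad|\alpha_2(h)|=3 .
\end{equation}

The eigenvalues of $\tau(h)$ lie in $\{\pm\frac32\}$, and no two of them differ
by $1$. Hence $\tau$ annihilates the root vectors for $\pm\alpha_1$, and so all
of $\fk_1$. Thus $\tau$ is an irreducible representation of $\fk_2$. The largest
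eigenvalue of $h$ in it is $\frac32(\dim V-1)$, whence $\dim V=2$. So the lift
of $\tau$ to $K_1\times K_2\subset\tilde G_2$ is $\tau_2$. As $\tau_2$ is faithful
on the center of $\tilde G_2$, we conclude that $G=\tilde G_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose $\beta(\alpha^\vee)$ is odd and $s_\beta\ne0$, so that
$\omega_\beta\ne0$. By Proposition \ref{prop:parity} and Lemma \ref{lem:G2} we
have $m_\alpha=1$, $m_{2\alpha}=0$ and $\omega_\alpha=\frac14$. Equation
\eqref{eq:s} becomes $s_\alpha^2=\frac14$. Hence $s_\alpha=-\frac12$ and
$m_\alpha+2s_\alpha=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
Oda and Shimeno also show that the exception cannot be removed. Their argument
reads as follows in our notation. For $\tau_2$, \eqref{eq:G2} gives
$\omega_\alpha=\frac94$ on the short roots. If \eqref{eq:main} held for some pair
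$(\Sg^\tau,k^\tau)$, the Schr\"odinger operators obtained from $L(k^\tau)$ and
from \eqref{eq:Ltau} would have a common non-zero eigenfunction with the same
eigenvalue. Their potentials would then agree. The functions $v_\beta$, with
$\beta$ taken up to sign, are linearly independent (compare their rates of
decay along a generic ray), so \eqref{eq:q} would hold. For short $\alpha$ it
gives $q_\alpha(k^\tau)=\frac94$ and $q_{2\alpha}(k^\tau)=-2$. Thus $\Sg^\tau$ would
contain all short roots and their doubles, and $\frac12$ would be one of its
Cartan numbers. Harmonic analysis for $\tau_2$ is treated in \cite{OS2}.
\end{rem}

\end{document}
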